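\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title[Direct images of logarithmic differentials]{Direct images of logarithmic differentials via classical Hodge theory}
\author{Claude}
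\date{Autonomous unpublished manuscript}

\maketitle

Let $f:X\to Y$ be a projective morphism of complex varieties with $X$
smooth. A theorem of Koll\'ar \cite{kollar} says that $\R f_*\omega_X$ is
the sum of its shifted cohomology sheaves. His proof rests on degenerations
of Hodge structures, and Saito's \cite{saito} on Hodge modules. The analytic
approach of Takegoshi \cite{takegoshi} uses harmonic forms on the noncompact
preimages of Stein open sets. Arapura \cite{arapura} showed that the relative
logarithmic differentials of every degree decompose in the same way when $f$
is projective, exact, vertical and log smooth over a log pair, and he
derived Koll\'ar's theorem from this by weak semistable reduction \cite{ak}.
Kawamata \cite{kawamata} has a closely related result, proved with mixed
Hodge complexes. Both authors use Deligne's splitting criterion
\cite{deligne}, as we shall, so the real issue is the hard Lefschetz theorem
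along the singular fibres. In \cite{arapura} this is settled by quoting three
substantial results: the local freeness and degeneration theorem of Illusie,
Kato and Nakayama \cite{ikn}, the fibration theorem of Nakayama and Ogus
\cite{no}, and the relative log Poincar\'e lemma of F.~Kato \cite{fkato}.

In this note we prove Arapura's theorem and Koll\'ar's, using no Hodge theory
beyond that of smooth projective varieties. None of the three results just
listed is needed, and neither are weak semistable reduction, mixed Hodge
structures or reduction modulo $p$. For the first theorem, we restrict to a
curve in the base and compactify. We then twist by a very negative line bundle
$P$ on the curve, chosen so that its twist by the logarithmic canonical bundle
is very positive, and compute the Hodge numbers of the total space in two ways.
Comparing their sum shows that the sheaves $R^qf_*\Omega^p_{\X/\Y}$ have no
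torsion. Their symmetry shows that the source and target of each Lefschetz map
have equal degree, which forces the map to be bijective. For the second
theorem, we write down the splitting and check it with the Bochner identity
on a compact manifold.

The local freeness over a curve is due to Steenbrink \cite{steenbrink}, and
there are also proofs in characteristic $p$ \cite{illusie, kato}. The dimension
count by which we obtain it, and hard Lefschetz with it, is new as far as we
know. The covering argument that it relies on is standard \cite{ev}, and cyclic
covers are combined with the nilpotence of the Kodaira--Spencer map, for another
purpose, in \cite{vz}. The harmonic forms in the proof of Koll\'ar's theorem
come from Enoki \cite{enoki} and Takegoshi. Our only contribution there is to
arrange the argument so that no analysis on open manifolds is required.

The first section collects the toroidal geometry needed to pass to a curve,
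and the second contains the proofs. All schemes are of finite type over $\C$.

\section{Some toroidal geometry}

We use the notation of \cite{arapura}. Thus $\X,\Y,\ldots$ are fine and
saturated (fs) log schemes with underlying schemes $X,Y,\ldots$, and a
{\em log pair} is a smooth scheme with a reduced normal crossing divisor. A
morphism is {\em exact} if each induced map $h:M\to M'$ of characteristic
monoids satisfies $(h^{gp})^{-1}(M')=M$. It is {\em vertical} if the image of
each $h$ is contained in no proper face.

In this section, $\Y=(Y,D)$ is a log pair and $f:\X\to\Y$ is log smooth. Fix a
closed point $y\in D$. After passing to a connected affine \'etale
neighbourhood, we may assume that $Y$ has \'etale coordinates $y_1,\ldots,y_m$,
whose only common zero is $y$, such that $D=\{y_1\cdots y_r=0\}$. We need three
foundational facts.

\begin{enumerate}
\item[(a)] {\em Base change} \cite{kato, ogus}. The sheaves
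$\Omega^p_{\X/\Y}$ are locally free. Their formation, and log smoothness, are
compatible with base change in the category of fs log schemes. The fs fibre
product is finite over the fibre product of the underlying schemes. The two
coincide wherever the pushout of charts is already fs.

\item[(b)] {\em Charts} \cite[thm 3.5]{kato}. \'Etale locally on $X$, there is
an fs monoid $Q$ with elements $e_1,\ldots,e_r$, defining a map
$\Spec\C[Q]\to\A^r$, and a smooth $Y$-morphism
$$X\to Y\times_{\A^r}\Spec\C[Q]$$
which induces the log structure. Here $Y\to\A^r$ is given by
$(y_1,\ldots,y_r)$. In particular $X$ is normal, and the log structure is that
of a toroidal boundary divisor $E\subset X$.

\item[(c)] {\em Toroidal resolution} \cite{kkms}, \cite[\S 5]{niziol}. There is
a projective morphism $\mu:\tilde X\to X$, an isomorphism over $X-E$, such that
$\tilde X$ is smooth, $\tilde E=\mu^{-1}(E)$ has simple normal crossings,
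$\R\mu_*\OO_{\tilde X}=\OO_X$, and
$\mu^*\Omega^1_\X=\Omega^1_{\tilde X}(\log\tilde E)$. By the projection formula,
replacing $\X$ by $(\tilde X,\tilde E)$ does not change $\R f_*\Omega^p_{\X/\Y}$.
\end{enumerate}

If $f$ is vertical, then $E=f^{-1}(D)$ as sets, and $f$ is smooth over $Y-D$.
The next two lemmas are versions of the usual passage to reduced fibres;
compare \cite[\S 5]{ak} and \cite{tsuji}.

\begin{lemma}\label{lemma:root}
Suppose that $f$ is exact and vertical, and let $N$ be a common multiple of the
multiplicities of $f^*D$. Let $Y'\to Y$ be obtained by adjoining $N$th roots of
$y_1,\ldots,y_r$, let $D'$ be the reduced preimage of $D$, and let
$f':\X'\to\Y'=(Y',D')$ be the fs base change, with projection $\rho:X'\to X$.
Then $f'^*D'$ is the reduced boundary of $\X'$, and $\Omega^p_{\X/\Y}$ is a
direct summand of $\rho_*\Omega^p_{\X'/\Y'}$.
\end{lemma}

\begin{proof}
By (a) and (b), the boundary of $\X'$ is the preimage of $D'$, and $X'$ is the
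normalization of $X$ in the \'etale cover $(X-E)\times_YY'$ of $X-E$. The
normalized trace splits $\OO_X\to\rho_*\OO_{X'}$. Tensoring with
$\Omega^p_{\X/\Y}$ gives the second assertion.

At the generic point of a component of $E$, the map of characteristic monoids
has the form $\N^k\to\N$, where $k\ge1$ of the functions $y_1,\ldots,y_r$
vanish. Exactness puts the kernel of $\Z^k\to\Z$ inside $\N^k$, so this kernel
is zero and $k=1$. Thus, after an \'etale localization, one of these functions
is $y_i=x^c$, with $x$ a uniformizer and $c\mid N$, and the others are units.
The normalization has equations $(y_i^{1/N})^{N/c}=\zeta x$ with $\zeta^c=1$,
so $y_i^{1/N}$ is a uniformizer on it.
\end{proof}

Let $C$ be the component through $y$ of the smooth curve
$$y_1=\cdots=y_r,\qquad y_{r+1}=\cdots=y_m=0.$$
It meets $D$ only at $y$. The log pair $\cC=(C,y)$ maps to $\Y$, with the sum
map $\N^r\to\N$ as a chart.

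\begin{lemma}\label{lemma:curve}
Suppose that $f^*D=E$ as divisors. Then $f$ is flat along $f^{-1}(y)$, and the
scheme underlying the fs fibre product $\X\times_\Y\cC$ is $X\times_YC$.
\end{lemma}

\begin{proof}
Over $C-\{y\}$ all the log structures are trivial. So take a chart (b) at a
point $x\in f^{-1}(y)$, and invert those elements of $Q$ which are units at $x$.
Let $v$ run over the primitive linear forms $Q^{gp}\to\Z$ which define the
facets of $Q$. Since $Q$ is saturated, it is the set where all $v\ge0$. Each $v$
is the order of vanishing along a branch of $E$ through $x$, so the hypothesis
gives $v(e_1)+\cdots+v(e_r)=1$. No $e_i$ is a unit, so we can define
$a=(a_1,\ldots,a_r):Q^{gp}\to\Z^r$ by
$$a_i(q)=\min\{v(q)\mid v(e_i)=1\}.$$
Then $Q=a^{-1}(\N^r)$, and adding $e_i$ to $q$ adds the $i$th basis vector to
$a(q)$. Setting $B=a^{-1}(0)$, we find that $Q=B\times\N^r$ and
$Q^{gp}=B\times\Z^r$ as sets with an action of $\N^r$. Hence $\C[Q]$ is free
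over $\C[\N^r]$, which gives flatness.

It also follows that the pushout $Q\oplus_{\N^r}\N=B\times\N$ is the subset of
the group $Q^{gp}\oplus_{\Z^r}\Z=B\times\Z$ on which $a_1+\cdots+a_r\ge0$. Since
$a(kq)=ka(q)$ for $k\in\N$, this monoid is saturated. Now apply (a).
\end{proof}

\section{Main theorems}

\begin{thm}[Arapura]\label{thm:main}
Let $\Y$ be a log pair, and let $f:\X\to\Y$ be a morphism of fs log schemes
which is projective, exact, vertical and log smooth. Then, for every $p$,
$$\R f_*\Omega^p_{\X/\Y}\cong\bigoplus_q R^qf_*\Omega^p_{\X/\Y}[-q].$$
\end{thm}

We may assume that the relative dimension $d$ is constant. For all integers
$p,q$, put $\cH^{p,q}=R^qf_*\Omega^p_{\X/\Y}$. The Chern class of a line bundle
$\cL$ on $X$ has an image $\eta\in H^1(X,\Omega^1_{\X/\Y})$. We will show that
the following holds when $\cL$ is relatively ample.
\begin{enumerate}
\item[(HL)] The sheaves $\cH^{p,q}$ are locally free, and
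$\eta^{d-p-q}:\cH^{p,q}\to\cH^{d-q,d-p}$ is bijective whenever $p+q\le d$.
\end{enumerate}
Where $f$ is smooth, this is classical Hodge theory, and the ranks are the
Hodge numbers of the fibres.

We begin with the case of a curve. For the next two statements, $X$ is a
connected smooth projective variety of dimension $n=d+1$, and $f:X\to C$ is a
surjection onto a smooth projective curve. We are given a reduced divisor
$D\subset C$ such that $f$ is smooth over $C-D$ and $E=f^{-1}(D)_{red}$ has
simple normal crossings. Set $\X=(X,E)$ and $\cC=(C,D)$. Let $b$ be the sum of
the Betti numbers of a smooth fibre, and let $\delta=\deg\omega_C(D)$.

\begin{lemma}\label{lemma:cover}
Suppose that some fibre over $D$ is smooth, that $N$ exceeds all the
multiplicities of $f^*D$, and that $P$ is a line bundle with
$P^N\cong\OO_C(-D)$. Then the numbers
$w^{p,q}=h^q(X,\Omega^p_X(\log E)\otimes f^*P)$ satisfy
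$$w^{p,q}=w^{n-q,n-p}\qquad\text{and}\qquad\sum_{p,q}w^{p,q}=\delta b.$$
\end{lemma}

\begin{proof}
Write $P=\OO_C(-A)$, and choose $\varphi\in\C(C)$ with divisor $D-NA$. By
Kawamata's covering lemma \cite[thm 1-1-1]{kmm}, $X$ has a smooth finite Galois
cover on which $\frac1Nf^*D$ becomes an integral divisor. Adjoining
$s=\varphi^{1/N}$ to this cover is unramified. We obtain a finite Galois cover
$\pi:Z\to X$, with $Z$ smooth and projective, whose group acts on $s\in\C(Z)$
through a character $\psi$. We claim that
\begin{equation}\label{eq:eigen}
(\pi_*\Omega^p_Z)^\psi\cong\Omega^p_X(\log E)\otimes f^*P.
\end{equation}
A rational form in the $\psi$-eigenspace is $s\,\pi^*\alpha$, with $\alpha$ a
rational form on $X$, and its regularity can be tested in codimension one. At a
general point of a prime divisor of $Z$, the map $\pi$ has the form
$x_1=z_1^e$, $x_j=z_j$ for $j>1$. Let $c\in[0,N)$ be the multiplicity of
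$x_1=0$ in $f^*D$, and let $g$ be a local equation of $f^*A$. Write
$\alpha=g\,(\beta+d\log x_1\wedge\gamma)$, where $\beta$ and $\gamma$ do not
involve $dx_1$. Since $sg$ is a unit times $z_1^{ec/N}$, the form
$s\,\pi^*\alpha$ is regular exactly when
$$\ord_{x_1}\beta+c/N\ge0\qquad\text{and}\qquad\ord_{x_1}\gamma+c/N>0.$$
Whether $c=0$ or $c>0$, this says that $\alpha/g$ lies in
$\Omega^p_X(\log E)$. This proves \eqref{eq:eigen}.

Thus $w^{p,q}=\dim H^{p,q}(Z)^\psi$. The hard Lefschetz theorem on $Z$, for an
invariant ample class, gives the first formula. The Hodge decomposition gives
$$\sum w^{p,q}=\dim H^*(X,(\pi_*\C)^\psi).$$
The stalks of $(\pi_*\C)^\psi$ vanish on $E$, because $\psi$ is nontrivial on
the inertia group of any divisor with $0<c<N$. Over $X-E$ this sheaf is $f^*\V$,
where $\V$ is the rank one local system on $C-D$ attached to $\psi$ and the
\'etale cover $s^N=\varphi$. So our sum is the dimension of $H^*_c(X-E,f^*\V)$,
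which is the abutment of the Leray spectral sequence
$$E_2^{j,i}=H^j_c(C-D,\V\otimes R^if_*\C).$$
The terms with $j=0$ vanish because $C-D$ is not compact. The terms with $j=2$
are the coinvariants of the monodromy. They vanish too, because the monodromy
around a point of $D$ with smooth fibre is a scalar different from $1$. Only
the column $j=1$ remains, and its total dimension is $-\chi(C-D)\,b=\delta b$.
\end{proof}

\begin{prop}\label{prop:curve}
Property {\rm (HL)} holds for $f:\X\to\cC$ and any line bundle $\cL$ which is
ample on the general fibre.
\end{prop}

\begin{proof}
Write $\Omega^p=\Omega^p_{\X/\cC}$. Adding points with smooth fibres to $D$
changes neither $\Omega^p$ nor $\cH^{p,q}$. Fix $N\ge2$ greater than the
multiplicities of all the fibres, and add such points until $\deg D=Nk$ with
$k$ large. Choose $P$ with $P^N\cong\OO_C(-D)$, and put
$P'=P\otimes\omega_C(D)$. Then $\deg P=-k$ and
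$\deg P'=(N-1)k+\deg\omega_C$. Each $\cH^{p,q}$ is an iterated extension of line
bundles and a torsion sheaf. So for $k$ large enough we have, for all $p,q$,
\begin{equation}\label{eq:van}
h^0(\cH^{p,q}\otimes P)=t^{p,q},\qquad h^1(\cH^{p,q}\otimes P')=0,
\end{equation}
where $t^{p,q}$ is the length of the torsion subsheaf of $\cH^{p,q}$.

We compute $w^{p,q}$ from the standard exact sequence
$$0\to\Omega^{p-1}\otimes f^*P'\to\Omega^p_X(\log E)\otimes f^*P\to
\Omega^p\otimes f^*P\to0.$$
The Leray spectral sequence and \eqref{eq:van} give
\begin{align*}
h^q(\Omega^{p-1}\otimes f^*P')&=\chi(\cH^{p-1,q}\otimes P'),\\
h^q(\Omega^p\otimes f^*P)&=t^{p,q}+t^{p,q-1}-\chi(\cH^{p,q-1}\otimes P).
\end{align*}
They also show that the connecting map out of $H^q(\Omega^p\otimes f^*P)$
factors as
$$H^q(\Omega^p\otimes f^*P)\to H^0(\cH^{p,q}\otimes P)\xrightarrow{\theta}
H^0(\cH^{p-1,q+1}\otimes P')=H^{q+1}(\Omega^{p-1}\otimes f^*P').$$
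Here $\theta$ comes from the $\OO_C$-linear connecting map of the direct
images, that is, from the Kodaira--Spencer map. Its source consists of torsion
sections, hence so does its image. The rank $r^{p,q}$ of the composite
therefore satisfies
\begin{equation}\label{eq:rank}
r^{p,q}\le t^{p,q},\qquad r^{p,q}\le t^{p-1,q+1}.
\end{equation}
The long exact sequence now yields
\begin{equation}\label{eq:count}
\begin{split}
w^{p,q}={}&\chi(\cH^{p-1,q}\otimes P')-\chi(\cH^{p,q-1}\otimes P)\\
&+(t^{p,q}-r^{p,q})+(t^{p,q-1}-r^{p,q-1}).
\end{split}
\end{equation}

Sum \eqref{eq:count} over all $p,q$. The ranks of the $\cH^{p,q}$ add up to $b$,
and $\deg P'-\deg P=\delta$. So Riemann--Roch gives
$$\sum w^{p,q}=\delta b+2\sum(t^{p,q}-r^{p,q}).$$
By lemma~\ref{lemma:cover} and \eqref{eq:rank}, we must have
$t^{p,q}=r^{p,q}\le t^{p-1,q+1}$ for all $p,q$. Since $t^{p,q}=0$ for $p<0$,
there is no torsion at all, and the $\cH^{p,q}$ are locally free.

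The second line of \eqref{eq:count} now vanishes. The bundles $\cH^{p,q}$ and
$\cH^{d-q,d-p}$ have the same rank, by hard Lefschetz on a smooth fibre. Put
$\Delta^{p,q}=\deg\cH^{p,q}-\deg\cH^{d-q,d-p}$. Then \eqref{eq:count},
Riemann--Roch and lemma~\ref{lemma:cover} give
$$0=w^{p,q}-w^{n-q,n-p}=\Delta^{p-1,q}-\Delta^{p,q-1}.$$
For $p<0$ both bundles in the definition of $\Delta^{p,q}$ are zero, because
the fibres have dimension $d$. Hence every $\Delta^{p,q}$ vanishes. So
$\eta^{d-p-q}$ is a generically bijective map between vector bundles of the same
degree. Its determinant has no zeros, and it is bijective.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\cL$ be relatively ample. Property (HL) is \'etale local on $Y$ and holds
over $Y-D$. So it suffices to check it near a closed point $y\in D$, in the
setting of the first section. By lemma~\ref{lemma:root}, the sheaves $\cH^{p,q}$
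and the Lefschetz maps between them are direct summands of the pushforwards,
along the finite flat map $Y'\to Y$, of those for $f'$ and $\rho^*\cL$. As $y$
has a single preimage in $Y'$, we may replace $f$ by $f'$ and assume that
$f^*D=E$.

By lemma~\ref{lemma:curve}, we can shrink $Y$ so that $f$ is flat. The same
lemma shows that $f_C:X\times_YC\to C$ underlies a log smooth map, whose
relative differentials are the restrictions of the $\Omega^p_{\X/\Y}$. Resolve
its source as in (c). By Hironaka's theorem, the result extends to a map of
smooth projective varieties whose new fibres are supported on simple normal
crossing divisors. The pullback of $\cL$ extends to a line bundle on the smooth
total space. Proposition~\ref{prop:curve}, applied to each connected component,
shows that (HL) holds for $f_C$.

All the higher direct images of the $C$-flat sheaf
$\Omega^p_{\X/\Y}|_{X\times_YC}$ are thus locally free, so they commute with
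base change. It follows that the spaces $H^q(X_y,\Omega^p_{\X/\Y}|_{X_y})$ have
the same dimensions as for a smooth fibre, and that the Lefschetz maps between
them are bijective. By semicontinuity, these dimensions are constant near $y$
in $Y$. Grauert's theorem shows that the $\cH^{p,q}$ are locally free there and
commute with base change. Nakayama's lemma then gives (HL) near $y$.

We conclude as in \cite{arapura}. Deligne's criterion \cite[thm 1.5]{deligne}
says that an object $V$ of a bounded derived category is the sum of its shifted
cohomology objects, provided that there is a map $V\to V[2]$ whose $j$th power
induces an isomorphism $\cH^{d-j}(V)\cong\cH^{d+j}(V)$ for all $j\ge0$. By (HL),
this applies to $V=\bigoplus_p\R f_*\Omega^p_{\X/\Y}[-p]$ and $\eta$. Choose the
splitting so that it induces the identity on cohomology. For each summand $W$
of $V$, the composite
$$\bigoplus_i\cH^i(W)[-i]\to\bigoplus_i\cH^i(V)[-i]\cong V\to W$$
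is then a quasi-isomorphism.
\end{proof}

\begin{remark}
Exactness was used only in lemma~\ref{lemma:root}. Algebraicity was used to
compactify, so the argument does not cover the K\"ahler variant of the
semistable case mentioned in a remark of \cite{arapura}.
\end{remark}

We turn to Koll\'ar's theorem, which we prove directly. Let $f:X\to Y$ be a
morphism with $X$ smooth of dimension $n$. For $0\le q\le n$, define a coherent
sheaf on $X$ by
$$\cK^q=\{v\in\Omega^{n-q}_X\mid f^*\alpha\wedge v=0
\text{ for all }\alpha\in\Omega^1_Y\}.$$
The following is a special case of the harmonic theory of Enoki \cite{enoki} and
Takegoshi \cite{takegoshi}. The condition defining $\cK^q$ corresponds to
Takegoshi's divisibility by the differentials of the base; see
\cite[\S 4]{mt}.

\begin{lemma}\label{lemma:bochner}
Suppose that $X$ is projective, that $Y=\PP^a$, and that
$\eta\in H^1(X,\Omega^1_X)$ is an ample class. If $F=f^*\OO(m)$ with $m\ge1$,
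then
$$\eta^q:H^0(X,\cK^q\otimes F)\to H^q(X,\omega_X\otimes F)$$
is bijective.
\end{lemma}

\begin{proof}
Let $\kappa$ be a K\"ahler form representing $\eta$, up to a nonzero constant.
Give $F$ the pullback of the Fubini--Study metric, with curvature $\Theta$. At
any point, choose a unitary coframe $\xi_1,\ldots,\xi_n$ in which
$i\Theta=i\sum\lambda_j\,\xi_j\wedge\bar\xi_j$. Then $\lambda_j\ge0$, and the
$\xi_j$ with $\lambda_j>0$ span the pullback of the cotangent space of $Y$.

Every smooth $F$-valued $(n,q)$-form is $u=\kappa^q\wedge v/q!$ for a unique
$F$-valued $(n-q,0)$-form $v=\sum v_I\xi_I$. Moreover $*u$ is a multiple of $v$
by a constant of modulus one. The Bochner--Kodaira--Nakano identity
\cite[chap.~VII]{demailly} reads
\begin{align*}
\|\bar\partial u\|^2+\|\bar\partial^*u\|^2
&=\|\bar\partial{*u}\|^2+\int_X\langle[i\Theta,\Lambda]u,u\rangle\\
&=\|\bar\partial v\|^2+\int_X\sum_I\Big(\sum_{j\notin I}\lambda_j\Big)|v_I|^2.
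\end{align*}
The last integrand vanishes at a point exactly when $\xi_j\wedge v=0$ for all
$j$ with $\lambda_j>0$. Thus $u$ is harmonic if and only if
$v\in H^0(X,\cK^q\otimes F)$. The Hodge theorem and GAGA finish the proof.
\end{proof}

\begin{thm}[Koll\'ar]
For a projective morphism $f:X\to Y$ of varieties with $X$ smooth,
$$\R f_*\omega_X\cong\bigoplus_qR^qf_*\omega_X[-q].$$
\end{thm}

\begin{proof}
The class $\eta$ of a relatively ample line bundle $\cL$ defines morphisms
$$\phi_q:f_*\cK^q\to\R f_*\Omega^{n-q}_X\xrightarrow{\eta^q}\R f_*\omega_X[q]$$
in the derived category. It suffices to prove that the induced maps
$f_*\cK^q\to R^qf_*\omega_X$ are bijective, for then $\sum_q\phi_q[-q]$ is a
quasi-isomorphism from $\bigoplus_qf_*\cK^q[-q]$ to $\R f_*\omega_X$.

This assertion is local on $Y$. It is unaffected by a closed embedding of $Y$,
and by replacing $\cL$ with a positive power. So we may assume that $Y=\A^a$,
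and that $\cL$ embeds $X$ as a closed subvariety of $\PP^M\times\A^a$. Take the
closure in $\PP^M\times\PP^a$, and resolve it by blowing up centres disjoint
from $X$. For a suitable divisor $G$ supported off $X$ and for $c\gg0$, the
bundle $\OO(c,c)(-G)$ is ample on the resolution, and it restricts to $\cL^c$ on
$X$. We may therefore assume that $X$ is projective, $Y=\PP^a$, and $\cL$ is
ample.

For $m\gg0$, Serre's vanishing theorem identifies the map
$$H^0(\PP^a,(f_*\cK^q)(m))\to H^0(\PP^a,(R^qf_*\omega_X)(m))$$
with the bijection of lemma~\ref{lemma:bochner}. A map of coherent sheaves on
$\PP^a$ which is bijective on the global sections of all large twists is an
isomorphism.
\end{proof}

\end{document}
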